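\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbR{\mathbb{R}}
\newcommand\sF{\mathscr{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\Fhc{\text{\textup{F-hc}}}
\newcommand\hc{\mathrm{hc}}
\newcommand\hyp{\mathrm{hyp}}
\newcommand\paF{\pa_{\mathrm F}\overline M}
\newcommand\paC{\pa_{\hc}\overline M}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\Rint{{}^{R}\!\!\!\int}
\DeclareMathOperator{\Area}{Area}
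\newcommand\RA{{}^{R}\!\Area}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\FP}{FP}

\begin{document}

\title[The maximum of the determinant of the Laplacian]{Brownian loops and the maximum of the determinant of the Laplacian on non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Aldana and Rochon showed that, on a surface with funnel and cusp ends, the hyperbolic metric maximizes the determinant of the Laplacian among the smooth conformal metrics that have totally geodesic ends and share its renormalized area and its asymptotic curvature in the funnels. We solve the extremal problem without these three restrictions, for conformal factors that in the interior are only bounded and of finite Dirichlet energy. The Polyakov formula acquires a boundary term at each end, which we compute, and the conditions on the area and on the ends give way to a single inequality that cannot be weakened. We also show that the hyperbolic metric maximizes a relative determinant on every hyperbolic surface of infinite area, of finite or infinite topological type.
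\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M=\Gamma\backslash\bbH^2$ be a connected, oriented, non-compact surface with a complete metric $h$ of Gauss curvature $-1$. Except where we say otherwise, its topology is finite. Then $M$ is the interior of a compact surface $\overline M$ whose boundary has a funnel part $\paF$, made of $n_{\mathrm F}$ circles, and a cusp part $\paC$, made of $n_{\hc}$ circles. Near each circle we fix coordinates $(x,\theta)\in[0,\eps_0)\times\bbR/\mathbb Z$ in which
\begin{equation}\label{models}
 h=(1+O(x^2))\frac{dx^2+d\theta^2}{x^2}\quad\text{(funnel)},\qquad
 h=\frac{dx^2}{x^2}+x^2d\theta^2\quad\text{(cusp)},
\end{equation}
and we extend $x$ to a smooth positive function on $M$. Gradients, $L^p$ norms and the measure $dA$ refer to $h$. We put $n_0=1$ if $h$ has finite area and $n_0=0$ if not.

\begin{definition}\label{def:adm}
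A metric $g=e^{2u}h$ is {\bf admissible} if $u$ is bounded, $\nabla u\in L^2$, and near each boundary circle
\[
 u=u_0(\theta)+x\,u_1(\theta)+\widetilde u
\]
with $u_0$ and $u_1$ smooth. At a funnel we ask that $\widetilde u\in L^1$. At a cusp we ask that $u_0$ be constant and that $\widetilde u=o(x)$ uniformly. We set
\[
 \fa(g)=\int_{\paF}u_1\,d\theta,\qquad \fb(g)=\int_{\paC}u_1\,d\theta .
\]
\end{definition}

The basic examples are the {\bf $\Fhc$ metrics} of \cite{AAR}, for which $u$ is smooth on $\overline M$ and $u_0$ is locally constant. Such a metric has {\bf totally geodesic} ends if $u_1\equiv0$. Its curvature tends to that of $h$ in a funnel exactly when $u_0=0$ there.

On a closed hyperbolic surface, a theorem of Osgood, Phillips and Sarnak \cite{OPS} says that no conformal metric of the same area has a larger determinant. M\"uller's relative determinant \cite{Mul} was used to study the non-compact problem by Borthwick, Judge and Perry \cite{BJP}, for funnels of constant curvature near infinity, and by Aldana \cite{Ald}, for cusps in which the conformal factor decays to high order. The most general result known to us is that of Albin, Aldana and Rochon \cite[Theorem 4.1]{AAR}. They define $\det\Delta_g$ by a renormalized heat trace and prove, by Ricci flow, that $h$ maximizes it among the $\Fhc$ metrics such that
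\begin{equation}\label{AARhyp}
 u_0=0\text{ on }\paF,\qquad u_1\equiv 0,\qquad \RA(g)=-2\pi\chi(M).
\end{equation}
They also assume that all covariant derivatives of $u$ are bounded, and they need additional decay when $\chi(M)=0$.

Here we determine what happens when \eqref{AARhyp} is dropped. The main tool is a Polyakov formula (Theorem~\ref{thm:Polyakov}) valid for every admissible metric:
\begin{multline}\label{Polyakov}
 \log\frac{\det\Delta_g}{\det\Delta_h}
 =-\frac1{12\pi}\int_M|\nabla u|^2dA+\frac1{6\pi}\,\Rint_M u\,dA
 +n_0\log\frac{\Area(g)}{\Area(h)}\\
 -\frac1{12\pi}\int_{\paF}(\kappa+2u_0)\,u_1\,d\theta-\frac\pi3\,\fb(g).
\end{multline}
(Terms with the factor $n_0$ are absent when the area is infinite.) For smooth metrics with totally geodesic ends the second line vanishes and we recover the formula of \cite{AAR}. The cusp term was found by Finski \cite[Theorem B]{Fin}, in terms of the Wolpert norm, for smooth metrics of finite area that are exactly hyperbolic near the cusps. To our knowledge the funnel term is new. Its coefficient $\kappa$ is a universal constant which is small but not zero: we prove in Section~\ref{sec:kappa} that $0.003<\kappa<0.006$.

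Our proof uses no flow. It writes the heat trace of $g$ as an integral over the Brownian loops of $h$, which is a form of the conformal invariance of the loop measure of Lawler and Werner \cite{LW}. On compact manifolds, related representations were used by Morpurgo \cite{Mor} and by Ang, Park, Pfeffer and Sheffield \cite{APPS}. Park, Pfeffer and Sheffield \cite{PPS} obtained in this way the Polyakov formula for Lipschitz conformal factors on compact surfaces, and like them we compare with a conformal factor frozen along each loop. Sorting the loops by homotopy class follows Wang and Xue \cite{WX}; see also Lemonde and Wang \cite{LeW}. What we add is the analysis of the loops that escape into the ends, and an argument that needs only one derivative of $u$ in $L^2$.

The last section contains our main result, Theorem~\ref{thm:main}. It says that, among the admissible metrics with $u_0=0$ on $\paF$ and
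\begin{equation}\label{defD}
 \cD(g):=\frac{\RA(g)+2\pi\chi(M)-\kappa\,\fa(g)}{12\pi}-\frac\pi3\,\fb(g)
 +n_0\log\frac{\Area(g)}{\Area(h)}\ \le\ 0,
\end{equation}
the determinant attains its maximum at $h$ and nowhere else, and it gives the deficit exactly. Under \eqref{AARhyp} each of the three terms of $\cD(g)$ vanishes, so the theorem of \cite{AAR} is a special case. A second part of the theorem treats surfaces of infinite area and arbitrary topological type, with no assumption on the spectrum or on the injectivity radius of $h$.

These results are sharp. Theorem~\ref{thm:sharp} finds the supremum of the determinant for all prescribed values of $u_0|_{\paF}$, $\RA$, $\fa$ and $\fb$. In particular, if the condition $u_1\equiv0$ is simply erased from \eqref{AARhyp}, then the supremum is infinite on every surface. Finally, when there is a funnel, Corollary~\ref{cor:moduli} gives the supremum over all conformal classes at once.

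\section{The determinant of an admissible metric}

\subsection{Renormalized integrals}
In a funnel, $\theta+ix$ may be any conformal coordinate in which the boundary is $\{x=0\}$. Indeed, near a boundary point $\theta$, the Schwarz reflection principle gives a local isometry $f$ to the upper half-plane that is holomorphic across $\{x=0\}$, is real there, and satisfies
\begin{equation}\label{develop}
 f(\theta+z)=z+O(z^2).
\end{equation}
Expanding $|f'|^2/(\operatorname{Im}f)^2$ gives \eqref{models}.

If a function of $\eps$ equals $c_1\eps^{-1}+c_2\log\eps+c_0+o(1)$, its {\bf finite part} $\FP_\eps$ is $c_0$. We write $\phi_\eps$ for the indicator function of $\{x\ge\eps\}$, and set
\[
 \Rint_M f\,dA=\FP_\eps\int_M\phi_\eps f\,dA,\qquad \RA(g)=\Rint_M e^{2u}dA .
\]
By Taylor's theorem, a $C^2$ function of an admissible $u$ has an expansion as in Definition~\ref{def:adm}, with continuous coefficients. So its renormalized integral exists, and depends continuously on the function in the $C^2$ norm. We recall from \cite[\S1.4]{AAR} that $\RA(h)=-2\pi\chi(M)$. For an $\Fhc$ metric, Green's formula then shows that the renormalized total Gauss curvature is $2\pi\chi(M)+\fa(g)$. Thus $\fa$ measures the failure of the Gauss--Bonnet theorem.

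\subsection{The renormalized determinant}
Put $w=e^{2u}$, so that $w_0=e^{2u_0}$ and $w_1=2w_0u_1$. The operator $\Delta_g=w^{-1}\Delta_h$ is non-negative and self-adjoint on $L^2(dA_g)$. Its domain is that of $\Delta_h$ and consists of continuous functions, so it has a continuous heat kernel $H^g_t$. We write $H_t=H^h_t$. As $u$ may be rough, we regard the heat trace as a distribution in $t$:
\[
 \Theta_g(\psi)=\FP_\eps\int_0^\infty\psi(t)\int_M\phi_\eps(p)H^g_t(p,p)\,dA_g(p)\,\frac{dt}t,
 \qquad\psi\in C_c^\infty(0,\infty).
\]
Fix $\beta\in C_c^\infty[0,\infty)$ equal to $1$ near $0$. After a dilation we may assume
\begin{equation}\label{beta}
 \int_0^\infty(\beta(t)-e^{-t})\frac{dt}t=0 .
\end{equation}

\begin{definition}\label{def:det}
With $\psi_{\delta,N}(t)=\beta(t/N)-\beta(t/\delta)$, the {\bf determinant} is given by
\[
 -\log\det\Delta_g=\FP_{\delta\to0,\,N\to\infty}\Theta_g(\psi_{\delta,N}),
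\]
where the finite part discards multiples of $\delta^{-1}$, $\delta^{-1/2}\log\delta$, $\delta^{-1/2}$, $\log\delta$ and $\log N$.
\end{definition}

The existence of these finite parts is part of Theorem~\ref{thm:Polyakov}. Let us check that for an $\Fhc$ metric we obtain the determinant $e^{-\zeta'(0)}$ of \cite[\S2.1]{AAR}. There the heat kernel has an expansion at $\pa\overline M$, locally uniformly in $t$, so that $\Theta_g(\psi)=\int\psi(t)\,{}^R\!\Tr(e^{-t\Delta_g})\,dt/t$. The function ${}^R\!\Tr(e^{-t\Delta_g})-n_0$ decays exponentially, and its Mellin transform is $\Gamma(s)\zeta(s)$. By its short-time expansion, it is a linear combination of
\[
 e^{-t},\quad t^{-1}\beta(t),\quad t^{-1/2}\beta(t),\quad t^{-1/2}\beta(t)\log t
\]
and a function that is $O(t^{1/4})$ at $0$. The constant $n_0$ contributes $n_0\log(N/\delta)$, whose finite part is zero. By \eqref{beta}, $e^{-t}$ contributes zero to the finite part, as it does to $\zeta'(0)$. Each remaining function contributes to both the value at $s=0$ of its continued Mellin transform.

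\subsection{Heat traces and loops}
Let $\nu_{t,p}$ be the Wiener measure of $(M,h)$ on loops $\omega:[0,t]\to M$ with root $\omega_0=\omega_t=p$. Its mass is $H_t(p,p)$. Put $\nu_t=\int_M\nu_{t,p}\,dA(p)$. We write $\nu_t[\,\cdot\,]$ for integrals, and
\[
 \av f=\frac1t\int_0^tf(\omega_r)\,dr,\qquad \Cov(f_1,f_2)=\av{f_1f_2}-\av{f_1}\av{f_2}.
\]
The finite-dimensional distributions of $\nu_t$ are cyclic products of heat kernels. So $\nu_t$ is invariant under {\bf re-rooting}, that is, under rotation of the time circle.

\begin{lemma}\label{lem:loops}
Let $M$ have any topological type and let $u$ be bounded and measurable. If $\phi$ is bounded with compact support and $\psi\in C_c(0,\infty)$, then
\[
 \int_0^\infty\psi(t)\int_M\phi\,H^g_t(p,p)\,dA_g\,\frac{dt}t
 =\int_0^\infty\nu_t\Big[\psi(t\av w)\frac{\av{\phi w}}{\av w}\Big]\frac{dt}t .
\]
\end{lemma}

\begin{proof}
We may assume $\phi\ge0$, so that each side integrates $\psi$ against a positive measure. By uniqueness of Laplace transforms it is enough to show that the two sides are finite and equal for $\psi=t^2e^{-\lambda t}$, $\lambda>0$. The Green function $\mathcal G$ of $\Delta_h+\lambda w$ is also the kernel of $(\Delta_g+\lambda)^{-1}$ with respect to $dA_g$. So the left side is
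\[
 \iint\phi(p)w(p)\,\mathcal G(p,q)^2\,w(q)\,dA(p)\,dA(q).
\]
This is finite, because $\mathcal G$ is at most the Green function of $\Delta_h+\lambda\inf w$. After re-rooting, the right side is
\[
 \int_0^\infty\!\!\int_0^t\nu_t\Big[(\phi w)(\omega_0)\,w(\omega_r)\,e^{-\lambda t\av w}\Big]dr\,dt .
\]
Cutting the loop at time $r$ and applying the Feynman--Kac formula to both pieces gives the same double integral.
\end{proof}

Sorting loops by free homotopy class, we write
\[
 \nu_t=\nu^0_t+\sum_{j=1}^{n_{\hc}}\nu^j_t+\nu^{\hyp}_t .
\]
Here $\nu_t^0$ carries the contractible loops, $\nu^j_t$ those homotopic to a non-zero multiple of the $j$th cusp circle $\Sigma_j$, and $\nu^{\hyp}_t$ those homotopic to a closed geodesic. Each summand is invariant under re-rooting. Writing the covariance as a double time average, we get in particular
\begin{equation}\label{reroot}
 \nu^0_t\big[G(\av w)\Cov(f_1,f_2)\big]
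 =\tfrac12\nu^0_t\big[G(\av w)\av{(f_1-f_1(\omega_0))(f_2-f_2(\omega_0))}\big]
\end{equation}
whenever the right side converges absolutely.

Let $k_t(\rho)$ be the heat kernel of $\bbH^2$ at distance $\rho$. We shall use the classical facts
\begin{equation}\label{kt}
 e^{-t/3}\le 4\pi t\,e^{\rho^2/4t}\Big(\frac{\sinh\rho}\rho\Big)^{1/2}k_t(\rho)\le e^{-t/4},
 \qquad k_t(0)=\frac1{4\pi t}-\frac1{12\pi}+O(t).
\end{equation}
The inequalities hold because $(\sinh\rho/\rho)^{1/2}k_t$ is the fundamental solution of the Euclidean heat equation with the radial potential $\frac14(1+\rho^{-2}-\sinh^{-2}\rho)$, which lies in $[\frac14,\frac13]$.

\section{A Polyakov formula with boundary terms}

Fix a compact interval $J\subset(0,\infty)$ whose interior contains $1$ and the closure of the range of $w$. For $F\in C^3(J)$ put
\[
 \Lambda_t(F)=\FP_\eps\,\nu_t\Big[F(\av w)\frac{\av{\phi_\eps w}}{\av w}\Big],
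\]
and define $\Lambda^0_t$, $\Lambda^j_t$ and $\Lambda^{\hyp}_t$ in the same way. We shall compute these finite parts and their behavior as $t\to0$ and $t\to\infty$. All error terms below are bounded by a constant times $\|F\|_{C^3}$, and for the limits in $\eps$ the constant is locally uniform in $t$. By dominated convergence, the expansions can therefore be integrated over compact families of $t$ and $F$.

\subsection{Contractible loops}
Consider the measure
\[
 d\sigma_t(\rho)=\frac{2\pi\sinh\rho}{t}\Big(\int_0^tk_r(\rho)k_{t-r}(\rho)\,dr\Big)d\rho .
\]
It is $k_t(0)$ times the law of the distance to the root, at a uniformly chosen time, of a Brownian loop in $\bbH^2$. By \eqref{kt} it lies between $e^{-t/3}$ and $e^{-t/4}$ times its Euclidean analogue. A Euclidean loop at time $r$ is Gaussian with mean square $4r(t-r)/t$, and the average of this over $r$ is $2t/3$. Hence $\sigma_t$ has exponential moments of all orders, and
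\begin{equation}\label{moments}
 \frac{e^{-t/3}}{6\pi}\le\int\rho^2d\sigma_t\le\frac{e^{-t/4}}{6\pi},\qquad\int\rho^4d\sigma_t=O(t).
\end{equation}

\begin{lemma}\label{lem:interior}
Let $M$ have any topological type, and suppose that $u$ is bounded and $\nabla u\in L^2$. Then $\nu^0_t[\Cov(w,w)]\le Ce^{-t/4}$. Moreover
\[
 q_t(F):=\nu^0_t\big[\av{F(w)}-F(\av w)\big]
\]
tends to $0$ as $t\to\infty$ and to $\frac1{48\pi}\int_MF''(w)|\nabla w|^2dA$ as $t\to0$.
\end{lemma}

\begin{proof}
Give the unit tangent bundle $T^1M$ the Liouville measure that projects to $dA$. For a unit vector $v$ based at $p$ put $D_\rho(v)=(w(\exp\rho v)-w(p))/\rho$. This is the average of $D_0(v)=dw(v)$ along the geodesic flow up to time $\rho$. The flow is a strongly continuous unitary group on $L^2(T^1M)$, so $\|D_\rho\|\le\|D_0\|$ and $D_\rho\to D_0$ in $L^2$ as $\rho\to0$. Lifting loops to $\bbH^2$, we find for bounded $f$ that
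\begin{equation}\label{twopoint}
 \nu^0_t\big[f(\omega_0)\av{|w-w(\omega_0)|^m}\big]
 =\int\rho^m\int_{T^1M}f\,|D_\rho|^m\;d\sigma_t(\rho),\qquad m=2,3 .
\end{equation}
With \eqref{reroot} and \eqref{moments}, this gives the bound on the covariance, and hence the limit of $q_t$ at infinity.

The functions $\rho D_\rho$ are uniformly bounded and tend to $0$ in measure, while $D_\rho^2$ converges in $L^1$. So $\int|\rho D_\rho|D_\rho^2$ is bounded and tends to $0$ with $\rho$. By \eqref{moments}, the measure $\rho^2\sigma_t$ tends to a mass $1/6\pi$ at the origin as $t\to0$. Therefore
\[
 e_t:=\nu^0_t\big[\av{|w-w(\omega_0)|^3}\big]\longrightarrow0 .
\]
Re-rooting and Jensen's inequality give $\nu^0_t[\av{|w-\av w|^3}]\le e_t$. By Taylor's formula, \eqref{reroot} and H\"older's inequality,
\begin{align*}
 q_t(F)&=\tfrac12\nu^0_t\big[F''(\av w)\Cov(w,w)\big]+O(e_t)\\
 &=\tfrac14\nu^0_t\big[F''(w(\omega_0))\av{(w-w(\omega_0))^2}\big]+O(e_t).
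\end{align*}
By \eqref{twopoint} this tends to $\frac1{24\pi}\int_{T^1M}F''(w)D_0^2$, and the mean of $D_0^2$ over a fibre is $\frac12|\nabla w|^2$.
\end{proof}

The next lemma is the source of the funnel term. It concerns the loops that cross $\{x=\eps\}$. In a funnel their mass is of order $1/\eps$ and $w$ varies along them by an amount of order $\eps$, so they leave a finite contribution. Put
\[
 \Phi(\rho)=2\log\cosh(\rho/2),\qquad c(t)=\int\Phi\,d\sigma_t .
\]
Since $0\le\rho^2/4-\Phi\le C\rho^4$, \eqref{moments} gives
\begin{equation}\label{ct}
 0\le c(t)\le\frac{e^{-t/4}}{24\pi},\qquad c(t)=\frac1{24\pi}+O(t).
\end{equation}

\begin{lemma}\label{lem:funnel}
If $g$ is admissible and $G\in C^1(J)$, then
\[
 \lim_{\eps\to0}\nu^0_t\big[G(\av w)\Cov(\phi_\eps,w)\big]=c(t)\int_{\paF}G(w_0)\,w_1\,d\theta .
\]
\end{lemma}

\begin{proof}
Choose a smooth $w^\flat:\overline M\to J$ that equals $w_0+xw_1$ near $\paF$ and is constant near $\paC$. Then $w-w^\flat\in L^1$. Replacing $w$ by $w^\flat$ changes the integrand by at most $C\av{|w-w^\flat|}$, which is $\nu^0_t$-integrable. On any given loop, both integrands vanish for small $\eps$. So we may assume $w=w^\flat$, and then $|\nabla w|\le Cx$ on $M$. We also have $|\nabla\log x|\le L$ for some $L$.

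By \eqref{reroot}, we must find the limit of
\begin{equation}\label{flux}
 \frac1{2t}\int_0^t\nu^0_t\Big[G(\av w)\big(\phi_\eps(\omega_r)-\phi_\eps(\omega_0)\big)\big(w(\omega_r)-w(\omega_0)\big)\Big]dr .
\end{equation}
Lift the loop to $\bbH^2$ and join its positions at times $0$ and $r$ by a geodesic, of length $\rho$. If the integrand is not zero, the projection of this geodesic meets $\{x=\eps\}$. Then
\begin{equation}\label{dom}
 x(\omega_0)\ge\eps e^{-L\rho},\qquad|w(\omega_r)-w(\omega_0)|\le C\eps\rho e^{L\rho}.
\end{equation}
The complement of the funnel collars has finite area, so roots lying there contribute $O(\eps)$.

In a funnel collar write the root as $\theta+i\eps y$, so that
\[
 dA=\eps^{-1}(1+O(\eps^2y^2))\,y^{-2}\,dy\,d\theta .
\]
Let $B=X+iY$ be a Brownian loop of duration $t$ in the upper half-plane, rooted at $i$. The lifted loop has the law of $\operatorname{Re}\widetilde p+(\operatorname{Im}\widetilde p)B$, where $\widetilde p$ is a lift of the root. Thus \eqref{flux} becomes an integral over $(\theta,y,B,r)$ against a measure that does not depend on $\eps$. By \eqref{dom}, the integrand is at most $C\rho e^{L\rho}y^{-2}1_{\{y\ge e^{-L\rho}\}}$ with $\rho=d(i,B_r)$. This is integrable, because $\int\rho e^{2L\rho}d\sigma_t<\infty$.

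For fixed $(\theta,y,B)$ and small $\eps$, take $\widetilde p=f(\theta+i\eps y)$ with $f$ as in \eqref{develop}. The loop then has coordinates $\theta+\eps yB+O(\eps^2)$. By dominated convergence, \eqref{flux} tends to
\[
 \frac{k_t(0)}2\int_{\paF}G(w_0)\,\mathbb E\Big\langle\big(w_1(Y-1)+w_0'X\big)
 \int_0^\infty\big(1_{\{yY>1\}}-1_{\{y>1\}}\big)\frac{dy}y\Big\rangle\,d\theta .
\]
The inner integral is $\log Y$. The term containing $X$ vanishes by reflection symmetry.

It remains to show that the mean of $\frac12(Y-1)\log Y$ over the hyperbolic circle of radius $\rho$ about $i$ is $\Phi(\rho)$. The operator $Y^2(\pa_X^2+\pa_Y^2)$ sends this function to $\frac12(Y+1)$, which is harmonic and so has mean $1$. The mean we want is therefore the solution of $m''+(\coth\rho)\,m'=1$ that is regular and vanishes at $0$. That solution is $\Phi$.
\end{proof}

Now take $G(v)=F(v)/v-F'(v)$ and $\mathcal R=F(w)-F(\av w)-F'(\av w)(w-\av w)$. On every loop we have the identity
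\[
 F(\av w)\frac{\av{\phi_\eps w}}{\av w}
 =\av{\phi_\eps F(w)}-\av{\phi_\eps\mathcal R}+G(\av w)\Cov(\phi_\eps,w).
\]
Since $\av{|\mathcal R|}\le C\Cov(w,w)$ is $\nu_t^0$-integrable, the two lemmas give
\begin{equation}\label{Lambda0}
 \Lambda^0_t(F)=k_t(0)\,\Rint_MF(w)\,dA-q_t(F)
 +c(t)\int_{\paF}\Big(\frac{F(w_0)}{w_0}-F'(w_0)\Big)w_1\,d\theta .
\end{equation}

\subsection{Loops around a cusp}

\begin{lemma}\label{lem:cusp}
There is a universal function $P(t)$, exponentially decaying at infinity and equal to $t^{-1/2}(c_1\log t+c_2)+O(t^{1/2}|\log t|)$ near $0$, such that
\[
 \Lambda^j_t(F)=F(w_0)P(t)+\nu^j_t\big[F(\av w)-F(w_0)\big],
\]
where $w_0$ is evaluated on $\Sigma_j$. The last term tends to $\frac\pi6F'(w_0)\int_{\Sigma_j}w_1\,d\theta$ as $t\to0$, and to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The cover of $M$ associated with the cusp is the horn $\sF=(0,\infty)\times\bbR/\mathbb Z$, with metric $dx^2/x^2+x^2d\theta^2$ and area form $dx\,d\theta$. We lift $w$ and $\phi_\eps$ to it. Unfolding the sum over $\Gamma$, as in the Selberg trace formula, identifies $\nu^j_t$ with the measure of the non-contractible loops of $\sF$. The root of such a loop has density $2\sum_{n\ge1}\widehat k_t(nx)$, where $\widehat k_t(2\sinh(\rho/2))=k_t(\rho)$.

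The measure $d\mu_t=2\pi\xi\,\widehat k_t(\xi)\,d\xi$ has mass one. It concentrates at $0$ as $t\to0$ and leaves every compact set as $t\to\infty$. Suppose $|f|\le C\min(x,1)$ on $\sF$, and put $f^*(x)=x^{-1}\int f\,d\theta$. Then
\begin{equation}\label{horn}
 \nu^j_t[\av f]=\frac1\pi\sum_{n\ge1}\frac1{n^2}\int f^*(\xi/n)\,d\mu_t(\xi).
\end{equation}
This is bounded and tends to $0$ as $t\to\infty$. As $t\to0$ it tends to $\frac\pi6f^*(0^+)$, if that limit exists.

Take $f=w-w_0$. The difference $F(\av w)\av{\phi_\eps w}/\av w-F(w_0)\av{\phi_\eps}$ is at most $C\av{|f|}$ in modulus, so its integral tends to $\nu^j_t[F(\av w)-F(w_0)]$ as $\eps\to0$. Moreover
\[
 F(\av w)-F(w_0)=F'(w_0)\av f+O(\av{f^2}).
\]
We have $f^*(0^+)=\int_{\Sigma_j}w_1\,d\theta$ and $(f^2)^*(0^+)=0$, so \eqref{horn} gives both limits.

For $x<\eps_0$ the lift of $\phi_\eps$ is $1_{\{x\ge\eps\}}$. On the rest of $\sF$, where the roots have finite mass, it tends to $1$. Hence
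\[
 \nu^j_t[\av{\phi_\eps}]=2\int_0^\infty\widehat k_t(\xi)\sum_{n\le\xi/\eps}\frac1n\,d\xi+o(1).
\]
The finite part of this is $P(t)=2\int_0^\infty\widehat k_t(\xi)(\log\xi+\gamma_E)\,d\xi$, where $\gamma_E$ is Euler's constant. By \eqref{kt}, $P$ decays exponentially, and for small $t$
\[
 P(t)=\frac1{2\pi t}\int_0^\infty e^{-\rho^2/4t}(\log\rho+\gamma_E)\,d\rho+O(t^{1/2}|\log t|).
\]
Rescaling $\rho$ by $\sqrt t$ gives the stated form.
\end{proof}

\subsection{The remaining loops}
By Selberg's computation of the hyperbolic orbital integrals, the mass of $\nu^{\hyp}_t$ is
\[
 S(t)=\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_\gamma\sum_{m\ge1}
 \frac{\ell_\gamma\,e^{-m^2\ell_\gamma^2/4t}}{2\sinh(m\ell_\gamma/2)},
\]
where $\gamma$ runs over the oriented primitive closed geodesics and $\ell_\gamma$ is the length. It is standard that $S(t)=O(e^{-a/t})$ as $t\to0$ and $S(t)=n_0+O(e^{-at})$ as $t\to\infty$, for some $a>0$. For finite area the second statement follows from the trace formula \cite[Chapter 10]{Iwa}. For infinite area it follows from the convergence of $\sum_\gamma e^{-s\ell_\gamma}$ for some $s<1$; see \cite{Bor}. When $n_0=1$ we put $\alpha=\Area(g)/\Area(h)$.

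\begin{lemma}\label{lem:hyp}
We have $\Lambda^{\hyp}_t(F)=\nu^{\hyp}_t[F(\av w)]$. This tends to $0$ as $t\to0$ and to $n_0F(\alpha)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Given the properties of $S$, only the last limit with $n_0=1$ needs proof. Write $|K|$ for the area of a compact set $K$. By the spectral theorem, $H_t(p,\cdot)\to1/|M|$ in $L^2$ and $H_t(p,p)$ decreases to $1/|M|$. So the $\nu_t$-mass of the loops rooted in $K$ tends to $|K|/|M|$. By \eqref{kt} and \eqref{horn}, their $\nu^0_t$-mass and their $\nu^j_t$-masses tend to $0$. Therefore the $\nu^{\hyp}_t$-mass of the loops rooted outside $K$ tends to $1-|K|/|M|$, which is as small as we wish.

It now suffices to show that $\int_K\nu_{t,p}[\av f^2]\,dA(p)\to0$, where $f=w-\alpha$. For $0<a<b<1$,
\[
 \nu_{t,p}\big[f(\omega_{at})f(\omega_{bt})\big]
 =\big(fH_{at}(p,\cdot),\,e^{-(b-a)t\Delta_h}fH_{(1-b)t}(p,\cdot)\big)_{L^2}.
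\]
This tends to $0$ because $\int f\,dA=0$. For $t\ge1$ it is bounded by $\|f\|_\infty^2H_1(p,p)$. Integrating in $a$, $b$ and $p$ finishes the proof.
\end{proof}

\subsection{Polyakov formula}
In view of \eqref{ct}, we can define a number $\kappa$ by
\begin{equation}\label{defkappa}
 \int_0^\infty\big(1-\beta(t/\delta)\big)c(t)\frac{dt}t=\frac{-\log\delta+1+\kappa}{24\pi}+o(1),\qquad\delta\to0 .
\end{equation}

\begin{theorem}[Polyakov formula]\label{thm:Polyakov}
The determinant of every admissible metric exists and satisfies \eqref{Polyakov}.
\end{theorem}

\begin{proof}
We combine \eqref{Lambda0} with Lemmas~\ref{lem:interior}, \ref{lem:cusp} and \ref{lem:hyp}. First,
\begin{equation}\label{one}
 \Lambda_t(1)=\vartheta(t)+2c(t)\,\fa(g),\qquad
 \vartheta(t)=-2\pi\chi(M)k_t(0)+n_{\hc}P(t)+S(t).
\end{equation}
Next, $\Lambda_t(F)\to n_0F(\alpha)$ as $t\to\infty$. Finally, as $t\to0$,
\[
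 \Lambda_t(F)=\frac1{4\pi t}\,\Rint_MF(w)\,dA
 +\frac{c_1\log t+c_2}{\sqrt t}\sum_jF(w_0|_{\Sigma_j})+\mathcal L(F)+o(1),
\]
where $\mathcal L$ is the continuous linear functional on $C^3(J)$ given by
\begin{multline*}
 \mathcal L(F)=-\frac1{12\pi}\,\Rint_MF(w)\,dA-\frac1{48\pi}\int_MF''(w)|\nabla w|^2dA\\
 +\frac1{24\pi}\int_{\paF}\Big(\frac{F(w_0)}{w_0}-F'(w_0)\Big)w_1\,d\theta
 +\frac\pi6\int_{\paC}F'(w_0)\,w_1\,d\theta .
\end{multline*}

Put $f_t(v)=\beta(tv)-\beta(t)$ for $v\in J$. This vanishes for $t$ outside a compact subset of $(0,\infty)$, and Frullani's integral gives $\int_0^\infty f_t\,dt/t=-\log$. Since $\psi_{\delta,N}(tv)=\psi_{\delta,N}(t)+f_{t/N}(v)-f_{t/\delta}(v)$, Lemma~\ref{lem:loops} gives
\[
 \Theta_g(\psi_{\delta,N})=\int_0^\infty\psi_{\delta,N}(t)\Lambda_t(1)\frac{dt}t
 +\int_0^\infty\Lambda_{Nt}(f_t)\frac{dt}t-\int_0^\infty\Lambda_{\delta t}(f_t)\frac{dt}t .
\]
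For $g=h$ the last two integrals vanish. So, by \eqref{one} and \eqref{defkappa}, the first integral has finite part $-\log\det\Delta_h+\frac{1+\kappa}{12\pi}\fa(g)$. The second tends to $-n_0\log\alpha$. The third has finite part $-\mathcal L(\log)$. Hence
\[
 -\log\frac{\det\Delta_g}{\det\Delta_h}=\frac{1+\kappa}{12\pi}\,\fa(g)-n_0\log\alpha+\mathcal L(\log).
\]
Substituting $w=e^{2u}$ we find
\[
 \mathcal L(\log)=-\frac1{6\pi}\,\Rint_Mu\,dA+\frac1{12\pi}\int_M|\nabla u|^2dA
 +\frac1{12\pi}\int_{\paF}(2u_0-1)u_1\,d\theta+\frac\pi3\,\fb(g),
\]
and \eqref{Polyakov} follows.
\end{proof}

When the area is infinite, integration term by term gives
\[
 \int_0^\infty S(t)\frac{dt}t=\sum_\gamma\sum_{m\ge1}\frac1{m(e^{m\ell_\gamma}-1)}=-\log Z(1),
\]
where $Z$ is the Selberg zeta function. Comparing \eqref{one} for $M$, for the plane and for the horn, we recover the known relation between the determinant and $Z(1)$ \cite[\S2.3]{AAR} in the form
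\begin{equation}\label{Selberg}
 \det\Delta_h=(\det\Delta_{\bbH^2})^{\chi(M)}(\det\Delta_{\sF})^{n_{\hc}}\,Z(1).
\end{equation}

\subsection{Surfaces of arbitrary topological type}
If the topology of $M$ is infinite there is no compactification with which to renormalize, but we can still compare $g$ with $h$. Put
\[
 \Theta_{g,h}(\psi)=\lim_K\int_0^\infty\psi(t)\int_K\big(H^g_t(p,p)\,dA_g-H_t(p,p)\,dA\big)\frac{dt}t,
\]
where the compact sets $K$ exhaust $M$. Define the {\bf relative determinant} $\det(\Delta_g,\Delta_h)$ by using $\Theta_{g,h}$ in Definition~\ref{def:det}. By the argument following that definition, this agrees with M\"uller's relative determinant \cite{Mul} when the relative heat operator is of trace class, and its trace has an expansion at $t=0$ and converges exponentially at infinity. Let $\iota(p)$ be the smaller of $1$ and the injectivity radius of $h$ at $p$.

\begin{theorem}\label{thm:relative}
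Let $(M,h)$ have infinite area and any topological type. If $u$ is bounded, $\nabla u\in L^2$ and $\iota^{-2}u\in L^1$, then the relative determinant exists and
\[
 \log\det(\Delta_g,\Delta_h)=-\frac1{12\pi}\int_M\big(|\nabla u|^2-2u\big)\,dA .
\]
\end{theorem}

\begin{proof}
Let $\widetilde p$ be a lift of $p$ and put $d_\gamma=d(\widetilde p,\gamma\widetilde p)$ for $\gamma\in\Gamma$. We claim that, for each $T>0$,
\begin{equation}\label{thin}
 \int_0^T\big(H_t(p,p)-k_t(0)\big)\frac{dt}t
 \le\sum_{\gamma\ne1}\frac{e^{-d_\gamma^2/4T}}{\pi d_\gamma^2}\le C_T\,\iota(p)^{-2}.
\end{equation}
The first inequality follows from \eqref{kt}. By the Margulis lemma, there is a universal $\mu\in(0,1]$ such that the elements with $d_\gamma\le\mu$ are powers of a single element $\gamma_0$. For these,
\[
 d_{\gamma_0^n}\ge\sinh(d_{\gamma_0^n}/2)\ge|n|\sinh(d_{\gamma_0}/2)\ge|n|\,\iota(p).
\]
So they contribute at most $C\iota^{-2}$, and there are at most $C/\iota$ of them. It follows that a ball of radius $\mu/2$ contains at most $C/\iota$ points of the orbit of $\widetilde p$, and a ball of radius $\rho$ at most $Ce^\rho/\iota$. The other elements therefore contribute at most $C_T/\iota$, which proves \eqref{thin}. As $H_t(p,p)$ decreases in $t$, we also get $H_t(p,p)\le C_t\,\iota(p)^{-2}$.

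Apply Lemma~\ref{lem:loops} to $g$ and to $h$, with $\phi=1_K$. The integrands differ by at most $C\av{|u|}$, and $\nu_t[\av{|u|}]=\int|u|H_t(p,p)\,dA$ is finite. So $\Theta_{g,h}(\psi)=\int\nu_t[\psi(t\av w)-\psi(t)]\,dt/t$. With $f_t$ as before,
\[
 \Theta_{g,h}(\psi_{\delta,N})=\int_0^\infty\nu_{Nt}[f_t(\av w)]\frac{dt}t
 -\int_0^\infty\nu_{\delta t}[f_t(\av w)]\frac{dt}t,
\]
and $|f_t(\av w)|\le C\av{|u|}$. A complete surface of infinite area has no non-zero harmonic function in $L^2$, so $H_t(p,p)$ decreases to $0$. Thus the first integral tends to $0$ as $N\to\infty$. In the second, the non-contractible loops contribute at most
\[
 C\int_M|u|\int_0^{C\delta}\big(H_t(p,p)-k_t(0)\big)\frac{dt}t\,dA,
\]
which tends to $0$ by \eqref{thin} and dominated convergence. For the contractible loops,
\[
 \nu^0_{\delta t}[f_t(\av w)]=k_{\delta t}(0)\int_Mf_t(w)\,dA-q_{\delta t}(f_t).
\]
By \eqref{kt} and Lemma~\ref{lem:interior}, the finite part of $\Theta_{g,h}(\psi_{\delta,N})$ is therefore the sum of the two interior terms of $\mathcal L(\log)$.
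\end{proof}

\section{The funnel constant}\label{sec:kappa}

To know that the condition on the funnel ends cannot simply be omitted, we need $\kappa\ne0$. The constant turns out to be small, so we first derive an exact expression for it. Let $\Psi(s)=\sum_{k\ge0}(s+k)^{-2}$ be the trigamma function, and put
\[
 R(s)=\frac1{2s}\Big(\frac{\Psi(s)}{2s-1}-\frac{\Psi(s+1)}{2s+1}\Big),\qquad s\ge1 .
\]

\begin{proposition}\label{prop:kappa}
We have
\begin{equation}\label{kappa}
 \kappa=\lim_{N\to\infty}\Big(12\int_0^Ns(s+1)\sum_{k\ge1}R(s+k)\,ds-2\log N\Big),
\end{equation}
and $0.003<\kappa<0.006$.
\end{proposition}

\begin{proof}
By \eqref{beta} and \eqref{ct}, replacing $\beta(t)$ by $(1+t)e^{-t}$ in \eqref{defkappa} lowers the constant term by $1/24\pi$. Also $1-(1+t/\delta)e^{-t/\delta}=t^2\int_0^{1/\delta}\lambda e^{-\lambda t}d\lambda$. Hence
\[
 \kappa=\lim_{\delta\to0}\Big(24\pi\int_0^{1/\delta}\lambda I(\lambda)\,d\lambda+\log\delta\Big),
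 \qquad I(\lambda)=\int_0^\infty t\,c(t)e^{-\lambda t}dt .
\]
For $\lambda=s(s+1)$ the Laplace transform of $k_t(\rho)$ is $\frac1{2\pi}Q_s(z)$, where $z=\cosh\rho$ and $Q_s$ is the Legendre function of the second kind. Since $t\sigma_t$ is a convolution in $t$, and $\Phi=\log\frac{z+1}2$, we obtain
\[
 m_s:=2\pi(2s+1)I(\lambda)=(2s+1)\int_1^\infty Q_s(z)^2\log\frac{z+1}2\,dz .
\]
By \eqref{ct}, $m_s\to0$ as $s\to\infty$. Since $d\lambda=(2s+1)\,ds$, formula \eqref{kappa} will follow once we show that $m_{s-1}-m_s=R(s)$ for $s\ge1$.

Put $U=Q_s+Q_{s-1}$ and $V=Q_s-Q_{s-1}$. The recurrence relations of the Legendre functions \cite[\S14.10]{DLMF} read $(z-1)U'=sV$ and $(z+1)V'=sU$. With $W=\frac12\big((z-1)U^2+(z+1)V^2\big)$, they give
\begin{equation}\label{Legendre}
 W'=(2s+1)Q_s^2-(2s-1)Q_{s-1}^2,\qquad
 \big((z-1)UV\big)'=Q_s^2-Q_{s-1}^2+\frac{2sW}{z+1}.
\end{equation}
As $z\to1$, the function $U$ grows logarithmically and $V\to-1/s$, so $W\to s^{-2}$. At infinity $U$ and $V$ are $O(z^{-s})$. Let $A_s=\int_1^\infty Q_s^2\,dz$. Then $A_s=2\pi\int_0^\infty te^{-\lambda t}k_t(0)\,dt\le1/(2\lambda)$. Integrating the first identity in \eqref{Legendre} gives $(2s-1)A_{s-1}-(2s+1)A_s=s^{-2}$, whence $(2s+1)A_s=\Psi(s+1)$. An integration by parts and the second identity now give
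\[
 m_{s-1}-m_s=\int_1^\infty\frac{W}{z+1}\,dz=\frac{A_{s-1}-A_s}{2s}=R(s).
\]

We turn to the bounds. The asymptotic series of $\Psi$ is enveloping, so
\[
 \Psi(s)=\frac1s+\frac1{2s^2}+\frac1{6s^3}-\frac1{30s^5}+\frac{b(s)}{42s^7},\qquad0<b(s)<1 .
\]
Substituting this in $R(s)=\big(s\Psi(s)+1-\frac1{2s}\big)\big/\big(s^2(4s^2-1)\big)$, we find for $s\ge1$ that
\[
 R(s)=\frac1{2s^4}+\frac1{6s^6}+\frac1{30s^8}+\frac{e(s)}{s^{10}},\qquad
 e(s)=\frac{\frac1{30}+\frac{b(s)}{42}}{4-s^{-2}}\in\Big[\frac1{120},\frac2{105}\Big].
\]
Let $\zeta_R$ be the Riemann zeta function. For $n>4$,
\[
 \int_0^\infty\sum_{k\ge1}\frac{s(s+1)}{(s+k)^n}\,ds
 =\frac{2\zeta_R(n-3)}{(n-1)(n-2)(n-3)}+\frac{\zeta_R(n-2)}{(n-1)(n-2)} .
\]
For $n=4$ we use
\[
 3\int_0^N\frac{s^2\,ds}{(s+k)^4}=\frac1k-\frac1{N+k}-\frac N{(N+k)^2}-\frac{N^2}{(N+k)^3},
\]
which shows that the corresponding integral over $[0,N]$ is $\frac13(\log N+\gamma_E-\frac32)+\frac16\zeta_R(2)+o(1)$. So the first three terms of $R$ contribute to $\kappa$ the amount
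\[
 2\gamma_E-3+\zeta_R(2)+\frac{\zeta_R(3)}{15}+\frac{\zeta_R(4)}{10}
 +\frac{2\zeta_R(5)}{525}+\frac{\zeta_R(6)}{105}=0.00137\ldots
\]
The last term contributes between $\frac1{120}$ and $\frac2{105}$ times $\frac1{21}\zeta_R(7)+\frac16\zeta_R(8)=0.2153\ldots$, and hence between $0.0017$ and $0.0042$.
\end{proof}

\section{The maximum of the determinant}

We can now prove the main theorem. Recall the quantity $\cD(g)$ from \eqref{defD}, and put
\[
 E(u)=\int_M\big(|\nabla u|^2+e^{2u}-1-2u\big)\,dA .
\]
Since $e^{2u}-1-2u=(e^u-1)^2+2(e^u-1-u)$, we have
\begin{equation}\label{coercive}
 E(u)\ge\|\nabla u\|_{L^2}^2+\|e^u-1\|_{L^2}^2 .
\end{equation}
As in \cite{OPS}, convexity of the exponential is all that is needed once the Polyakov formula is known.

\begin{theorem}\label{thm:main}
Let $(M,h)$ be a connected, oriented, non-compact, complete hyperbolic surface, and let $g=e^{2u}h$.
\begin{itemize}
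\item[(i)] Suppose that $M$ has finite topology, $g$ is admissible, and $u_0=0$ on $\paF$. Then
\begin{equation}\label{deficit}
 \log\det\Delta_g=\log\det\Delta_h+\cD(g)-\frac{E(u)}{12\pi}.
\end{equation}
In particular $h$ is the unique maximizer of the determinant among these metrics with $\cD(g)\le0$, and each of them satisfies
\[
 \|\nabla u\|_{L^2}^2+\|e^u-1\|_{L^2}^2\le12\pi\log\frac{\det\Delta_h}{\det\Delta_g}.
\]
\item[(ii)] Suppose that $M$ has infinite area and any topological type, $u$ is bounded, $\nabla u\in L^2$ and $\iota^{-2}u\in L^1$. If $\int_M(dA_g-dA)\le0$, then
\[
 \log\det(\Delta_g,\Delta_h)\le-\frac{E(u)}{12\pi}.
\]
In particular $\det(\Delta_g,\Delta_h)<1$ unless $g=h$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $u$ is bounded and in $L^2$, so $E(u)$ is finite. In case (i),
\[
 2\,\Rint_Mu\,dA=\RA(g)+2\pi\chi(M)-\int_M(e^{2u}-1-2u)\,dA .
\]
Inserting this in \eqref{Polyakov} gives \eqref{deficit}. The rest of (i) follows from \eqref{coercive} and $\cD(h)=0$. The same substitution in Theorem~\ref{thm:relative} gives $12\pi\log\det(\Delta_g,\Delta_h)=\int_M(dA_g-dA)-E(u)$, which proves (ii).
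\end{proof}

We return to finite topology and show that the hypotheses are the right ones. For an admissible $g$, let $\cC(g)$ be the set of admissible metrics with the same $u_0|_{\paF}$, $\RA$, $\fa$ and $\fb$ as $g$.

\begin{theorem}\label{thm:sharp}
Let $g$ be admissible.
\begin{itemize}
\item[(i)] Suppose either that there are funnels and $u_0=0$ on $\paF$, or that there are none and $\Area(g)=-2\pi\chi(M)$. Then
\[
 \sup_{g'\in\cC(g)}\det\Delta_{g'}=e^{\cD(g)}\det\Delta_h .
\]
The supremum is approached by $\Fhc$ metrics. It is attained only if $h\in\cC(g)$.
\item[(ii)] If $u_0$ takes more than one value on $\paF$, then the supremum is infinite. It is so already among the smooth, compactly supported conformal changes of $g$ that lie in $\cC(g)$.
\end{itemize}
\end{theorem}

Every other case reduces to (i) by scaling. Indeed, by \eqref{Polyakov}, adding a constant $\tau$ to $u$ adds
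\[
 -2\tau\Big(\frac{\chi(M)}6+\frac{\fa(g)}{12\pi}-n_0\Big)
\]
to $\log\det\Delta_g$, and this amount is the same for all metrics in $\cC(g)$.

\begin{proof}
Fix a non-negative $\beta_1\in C_c^\infty(0,\infty)$ with $\int\beta_1(\xi)\xi^{-2}d\xi=1$. For $f\in C^\infty(\paF)$ and small $\eta>0$, let $v_\eta[f]$ equal $\eta\,\beta_1(x/\eta)f(\theta)$ in the funnel collars and $0$ elsewhere. By \eqref{models},
\begin{equation}\label{bump}
 \|v_\eta[f]\|_{L^\infty}+\|v_\eta[f]\|_{H^1}^2=O(\eta),\qquad
 \int_Mv_\eta[f]\,dA\longrightarrow\int_{\paF}f\,d\theta .
\end{equation}

(i) The function $\cD$ is constant on $\cC(g)$. By \eqref{deficit} and \eqref{coercive}, it is enough to find $\Fhc$ metrics in $\cC(g)$ with $E$ arbitrarily small. Let $\overline u_1$ be the mean of $u_1$ on each boundary circle, and put $z_\eta=x\,\beta(x/\eta)\,\overline u_1$. Then $e^{2z_\eta}h$ has the required $\fa$ and $\fb$, and $\|z_\eta\|_{L^\infty}+\|z_\eta\|_{H^1}^2=O(\eta)$. It remains to adjust the area.

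If there are no funnels, the area is $-2\pi\chi(M)+O(\eta^2)$, and we add to $z_\eta$ a constant of size $O(\eta^2)$. If there are funnels, the renormalized area is $O(|\log\eta|)$, and we use $z_\eta+\tau v_\eta[1]$. For small $\eta$ and $|\tau|\le\eta^{-1/4}$, the $\tau$-derivative of the renormalized area is at least $1$, by \eqref{bump}. So the required area is reached for some $\tau=O(|\log\eta|)$. In both cases $E=O(\eta\log^2\eta)$.

(ii) Since $w_0$ is not constant on $\paF$, for any $L>0$ there is a smooth $f$ with $\int w_0f\,d\theta=0$ and $\int f\,d\theta=L$. Add $v_\eta[f+\tau]$ to $u$, where $|\tau|\le1$. This does not affect $u_0$ or $u_1$. It changes the renormalized area by $2\tau\int_{\paF}w_0\,d\theta+O(\eta)$, so for some $\tau=O(\eta)$ the new metric lies in $\cC(g)$. By \eqref{Polyakov} and \eqref{bump}, $\log\det\Delta$ has increased by $L/6\pi+o(1)$ as $\eta\to0$.
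\end{proof}

\begin{remark}
The construction in (i) realizes every value of $\fa$ if there is a funnel, and every value of $\fb$ if there is a cusp. By Proposition~\ref{prop:kappa}, either one can make $\cD$ arbitrarily large. So the determinant is unbounded on the $\Fhc$ metrics that satisfy only the first and third conditions in \eqref{AARhyp}.

The exponent in Theorem~\ref{thm:main}(ii) is also sharp. On the horn, take $\RA=0$, $\fa=0$ and $\fb<0$. The metrics constructed above then have $\iota^{-a}u\in L^1$ for every $a<2$, and their relative determinant exceeds $1$ for small $\eta$.
\end{remark}

Finally, we let the conformal class vary.

\begin{corollary}\label{cor:moduli}
Fix the genus and the numbers $n_{\mathrm F}\ge1$ and $n_{\hc}\ge0$. Let $h$ range over the hyperbolic metrics of this type, and $g$ over the metrics of Theorem~\ref{thm:main}(i) with $\cD(g)\le0$. Then
\[
 \sup\det\Delta_g=(\det\Delta_{\bbH^2})^{\chi(M)}(\det\Delta_{\sF})^{n_{\hc}} .
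\]
The supremum is attained only by the hyperbolic plane and by the horn.
\end{corollary}

\begin{proof}
We have $Z(1)\le1$, with equality only if there is no closed geodesic, that is, only for the plane and the horn. By Theorem~\ref{thm:main} and \eqref{Selberg}, it remains to find surfaces of the given type with $\sum_\gamma e^{-\ell_\gamma}$ arbitrarily small.

Let $k=2\,\mathrm{genus}+n_{\mathrm F}-1$ and choose $2k+n_{\hc}$ distinct real points. Pair $2k$ of them in such a way that attaching untwisted bands to the half-plane at these pairs gives a surface of the given genus with $n_{\mathrm F}$ boundary circles. To a pair $(a,b)$ associate the map $z\mapsto b-\eta^2/(z-a)$. To an unpaired point $a$ associate the parabolic map that adds $2/\eta$ to $1/(z-a)$. For small $\eta$, Poincar\'e's polygon theorem, applied to the isometric circles, shows that these maps freely generate a Fuchsian group whose quotient has the given type.

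Call a letter the $n$th power of a generator, where $n=\pm1$ for a hyperbolic generator and $n\ne0$ for a parabolic one. Consider the discs of radius $\eta$ about the chosen points. Each letter maps the exterior of one disc, its source, into a disc, its target. On the discs other than its source, its derivative is at most $C\eta^2/n^2$. Every hyperbolic conjugacy class is represented by a cyclic word in which the target of each letter differs from the source of the next. The derivative of this word at its attracting fixed point is $e^{-\ell_\gamma}$. By the chain rule,
\[
 \sum_\gamma e^{-\ell_\gamma}\le\sum_{m\ge1}(C'\eta^2)^m,
\]
which tends to $0$ with $\eta$.
\end{proof}

\end{document}
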